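\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fT}{\mathfrak T}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
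\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[A short proof of the bounds for the measure of rotations]
{A short proof of the effective bounds for the measure of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueras, Haro and Luque proved an a-posteriori KAM theorem that bounds from
below the measure of the parameters for which a family of analytic circle
diffeomorphisms is conjugate to a rotation. Their proof carries Lipschitz norms
with respect to the rotation number through a quasi-Newton iteration. We give a
short, self-contained proof in which the iteration only sees one rotation
number. The Lipschitz and measure estimates follow afterwards from one identity,
obtained by adding the correction found at one rotation number to the
approximate conjugacy given at another. The constants are explicit, the
exponents are those of the original theorem, and the family need only be $C^2$
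instead of $C^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

KAM theory shows that quasi-periodic motions fill sets of positive measure, and
circle maps are the simplest systems in which to ask how large these sets are.
For the family
\begin{equation}\label{eq:arnold}
f_\al(x)=x+\al+\frac{\mu}{2\pi}\sin(2\pi x),
\end{equation}
Arnold \cite{Arnold} proved that the parameters $\al\in[0,1]$ for which $f_\al$
is analytically conjugate to a rotation have measure tending to one as
$\mu\to0$. Herman \cite{Herman77} proved that the parameters with irrational
rotation number have positive measure for every $|\mu|<1$. Neither result gives
a number, so they leave the following question.
\begin{quote}
\emph{For a given family, possibly far from the rotations, how large a set of
linearizable parameters can one certify?}
\end{quote}
Figueras, Haro and Luque answered it by a computer-assisted application of their
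main result \cite[Theorem 4.1]{FHL}, which says roughly the following.

\begin{theorem*}
Let $\Theta$ be a set of uniformly Diophantine numbers, and let
$(h_\theta,\al(\theta))$, $\theta\in\Theta$, be a non-degenerate Lipschitz
family of approximate solutions of $f_\al(h(x))=h(x+\theta)$. If the error and
its Lipschitz constant are below an explicit threshold, then there is a nearby
Lipschitz family $(h_{\theta,\infty},\al_\infty(\theta))$ of exact solutions.
The measure of $\al_\infty(\Theta)$ is at least $c\,\Leb(\Theta)$, where $c$ is
the lower Lipschitz constant of $\al$ minus an explicit multiple of the error.
\end{theorem*}

The difficulty is to show that the \emph{correction} $\al_\infty-\al$ has a
Lipschitz constant of the order of the error. As is customary in KAM theory (see
for instance \cite{Poschel}), this is done in \cite{FHL} by estimating the
Lipschitz constant of every object at every step of the iteration. That requires
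a Lipschitz estimate for the cohomological equation, with squared small
divisors, a second iterative lemma, a second proof of convergence, and bounds on
the third derivatives of $f$.

We prove the theorem without any of these. Write
$u_\theta=(h_\theta,\al(\theta))$, and let $u_\theta+v_\theta$ be the exact
solution, constructed separately for each $\theta$. Given a second rotation
number $\omega$, we test the equation at $\omega$ on the mixed pair
\[
u_\omega+v_\theta .
\]
Its error contains both the factor $|\theta-\omega|$ and the size of the initial
error, as one reads from the identity \eqref{eq:key} below. Near an exact
solution, the error of a pair controls its distance to that solution. For the
mixed pair this distance is the norm of $v_\theta-v_\omega$, and the theorem
follows.

Several ingredients come from earlier work. The quasi-Newton scheme is that of
\cite{FHL}, which follows \cite{LL,CH} and goes back to Moser \cite{Moser}; we
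only shorten its analysis by using one weighted norm. The control of the
distance by the error is a version with a right-hand side of the usual proof of
local uniqueness \cite{LGJV}, in the form based on Hadamard's inequality
\cite{CCL}. The closest antecedent of our argument is due to Fontich, de la
Llave and Sire \cite{FLS}. They deduce Lipschitz dependence on the frequency,
and perturbative measure estimates, by viewing the exact solution at one
frequency as an approximate solution at a nearby one. In our notation this tests
the equation at $\omega$ on $u_\theta+v_\theta$, whose error is of order
$|\theta-\omega|$ however small the initial error may be. What we add is the
transfer of the correction alone, which keeps the small factor. There are also
fixed point approaches to conjugacy problems \cite{Herman85,AS}; they work in
spaces of finite smoothness and are not used here.

Section~\ref{sec:notation} collects the classical estimates that we need.
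Section~\ref{sec:one} treats one rotation number, and Section~\ref{sec:measure}
contains the statement and proof of the main result, Theorem~\ref{thm:main}. In
Section~\ref{sec:example} we evaluate our constants on a computation from
\cite{FHL}.

\section{Notation and classical estimates}\label{sec:notation}

Let $\TT_r=\{x\in\CC/\ZZ:|\mathrm{Im}\,x|<r\}$. We write $\Per(\TT_r)$ for the
space of bounded holomorphic functions on $\TT_r$ that are real on $\RR/\ZZ$,
with the supremum norm $\norm{\cdot}_r$, and $\aver{g}$ for the average of $g$
over $\RR/\ZZ$. The set $\cA(\TT_r)$ consists of the lifts $h$ of circle
homeomorphisms with $h-\id\in\Per(\TT_r)$. (In \cite{FHL} functions are also
continuous on the closed strip. Our solutions will be holomorphic on a strip
wider than required, so this makes no difference.) A prime denotes $\partial_x$.
If $h-\id\in\Per(\TT_r)$ and $h'$ has no zeros, then $\aver{h'}=1$, so $h'>0$ on
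$\RR$ and $h\in\cA(\TT_r)$.

For a family of functions indexed by $\Theta\subset\RR$ we put
\[
\norm{g}_{\Theta,r}=\sup_{\theta\in\Theta}\norm{g_\theta}_r,\qquad
\Lip_{\Theta,r}(g)=\sup_{\theta\neq\omega}
\frac{\norm{g_\theta-g_\omega}_r}{|\theta-\omega|}.
\]
For a family of numbers we drop the index $r$, and we write $\lip_\Theta$ for
the infimum of the same quotients. By $\Leb$ we mean Lebesgue outer measure.

We shall use Cauchy's estimate $\norm{g'}_{r-d}\le\norm{g}_r/d$ and Hadamard's
three lines inequality
\begin{equation}\label{eq:hadamard}
\norm{g}_r^2\le\norm{g}_{r-d}\,\norm{g}_{r+d},\qquad 0<d<r.
\end{equation}
For $\gamma>0$ and $\tau\ge1$, let $\cD(\gamma,\tau)$ be the set of
$\theta\in\RR$ such that $\dist(k\theta,\ZZ)\ge\gamma k^{-\tau}$ for all
integers $k\ge1$. Small divisors enter only through the next lemma, whose
standard proof we recall.

\begin{lemma}[R\"ussmann \cite{Russmann}]\label{lem:russ}
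Let $\theta\in\cD(\gamma,\tau)$ and let $g\in\Per(\TT_r)$ have zero average. The
equation $\psi(x+\theta)-\psi(x)=g(x)$ has exactly one continuous periodic
solution of zero average. For $0<d<r$ it belongs to $\Per(\TT_{r-d})$, and
\[
\norm{\psi}_{r-d}\le\frac{c_R}{\gamma d^\tau}\norm{g}_r,\qquad
c_R=\frac{\sqrt{\zeta(2,2^\tau)\Gamma(2\tau+1)}}{2(2\pi)^\tau},
\]
where $\zeta(2,s)=\sum_{n\ge0}(s+n)^{-2}$.
\end{lemma}

\begin{proof}
Necessarily $\hat\psi_k=\hat g_k/(\ee^{2\pi\ii k\theta}-1)$ for $k\ne0$, and the
divisor has modulus at least $4z_k$, where $z_k=\dist(k\theta,\ZZ)$. The numbers
$z_k$ with $1\le k\le y$ are at least $\gamma y^{-\tau}$, and they are
$\gamma(2y)^{-\tau}$-separated because $|z_k-z_j|\ge\min\{z_{k-j},z_{k+j}\}$.
Hence $\sum_{1\le k\le y}z_k^{-2}\le\gamma^{-2}(2y)^{2\tau}\zeta(2,2^\tau)$.
Parseval's identity gives $\sum|\hat g_k|^2\ee^{4\pi|k|r}\le2\norm{g}_r^2$, so
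by the Cauchy--Schwarz inequality
\[
\norm{\psi}_{r-d}^2
\le\frac{\norm{g}_r^2}{4}\sum_{k\ge1}\frac{\ee^{-4\pi kd}}{z_k^2}
=\pi d\norm{g}_r^2\int_0^\infty\ee^{-4\pi dy}\sum_{1\le k\le y}z_k^{-2}\,
\mathrm{d}y
\le\frac{c_R^2\norm{g}_r^2}{\gamma^2d^{2\tau}}.\qedhere
\]
\end{proof}

\section{An a-posteriori theorem for one rotation number}\label{sec:one}

Let $A\subset\RR$ be open, let $\al\in A\mapsto f_\al\in\cA(\TT_{\hat\rho})$ be
a $C^2$ family, and let $\theta\in\RR$. The global hypotheses are the following.
\begin{itemize}
\item[$\fG_1$] On $\TT_{\hat\rho}\times A$, the derivatives $\partial_\al f$,
$\partial_{xx}f$, $\partial_{x\al}f$, $\partial_{\al\al}f$ are bounded in
modulus by constants $c_\al$, $c_{xx}$, $c_{x\al}$, $c_{\al\al}$.
\item[$\fG_2$] $\theta\in\cD(\gamma,\tau)$.
\end{itemize}
For a pair $u=(h,\al)\in\cA(\TT_r)\times A$ we write $f(u)=f_\al\circ h$, and
likewise for the derivatives of $f$. The error of $u$ is
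\[
F_\theta(u)=f(u)-h(\cdot+\theta).
\]
Fix positive constants $\sigma_1,\sigma_2,\sigma_b$. We call $u$
\emph{admissible on $\TT_r$} if it satisfies:
\begin{itemize}
\item[$\fH_1$] $\aver{h-\id}=0$, $\sup_{\TT_r}|\mathrm{Im}\,h|<\hat\rho$,
$\norm{h'}_r<\sigma_1$ and $\norm{1/h'}_r<\sigma_2$.
\item[$\fH_2$] $|1/\aver{b}|<\sigma_b$, where
$b=\partial_\al f(u)/h'(\cdot+\theta)$.
\end{itemize}

Fix also $0<\delta<\rho/2$ and set
\begin{equation}\label{eq:P}
K=2c_R\sigma_1\sigma_2(1+c_\al\sigma_b\sigma_2),\quad
P_0=\frac{K}{\gamma(\delta/4)^\tau},\quad
P_1=\frac{4P_0}{\delta},\quad P_2=\sigma_b\sigma_2 .
\end{equation}
A \emph{correction} on $\TT_r$ is a pair $v=(w,a)\in\Per(\TT_r)\times\RR$ with
$\aver{w}=0$. We measure it by
\[
|v|_r=\max\Big\{\frac{\norm{w}_r}{P_0},\ \frac{\norm{w'}_r}{P_1},\
\frac{|a|}{P_2}\Big\}.
\]
This norm does not depend on $\theta$. It satisfies \eqref{eq:hadamard}, because
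each of its three entries does. Finally, let
\begin{equation}\label{eq:M}
\begin{gathered}
M_0=\tfrac12c_{xx}P_0^2+c_{x\al}P_0P_2+\tfrac12c_{\al\al}P_2^2,\qquad
M=M_0+\tfrac12\sigma_2P_1,\\
T=\sigma_2(c_{x\al}P_0+c_\al\sigma_2P_1+c_{\al\al}P_2).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:one}
Assume $\fG_1$ and $\fG_2$, and let $u=(h,\al)$ be admissible on $\TT_\rho$. Let
$d_h,d_\al,m>0$ satisfy
\begin{gather*}
d_h\le\hat\rho-\sup\nolimits_{\TT_\rho}|\mathrm{Im}\,h|,\qquad
d_\al\le\dist(\al,\partial A),\\
m\le\min\big\{\sigma_1-\norm{h'}_\rho,\ \
\inf\nolimits_{\TT_\rho}|h'|-1/\sigma_2,\ \ |\aver{b}|-1/\sigma_b\big\},
\end{gather*}
and put
\begin{equation}\label{eq:N}
N=\max\Big\{\Big(4^{\tau+1}+\frac1{\sigma_bm}\Big)M,\ \frac{2P_0}{d_h},\
\frac{2P_2}{d_\al},\ \frac{2(P_1+T)}{m}\Big\}.
\end{equation}
If $\norm{F_\theta(u)}_\rho\le\ep$ with $0<\ep<1/N$, then the following hold.
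\begin{itemize}
\item[$\fT_1$] Existence: there is a correction $v=(w,a)$ with
$|v|_{\rho-\delta}\le\frac43\ep$ such that $u+v$ is admissible on
$\TT_{\rho-\delta}$ and $F_\theta(u+v)=0$.
\item[$\fT_2$] Closeness: $\norm{w}_{\rho-2\delta}<K\ep/(\gamma\delta^\tau)$ and
$|a|<P_2\ep$.
\item[$\fT_3$] Stability: every correction $\tilde v$ with
$|\tilde v|_{\rho-\delta}\le2\ep$ satisfies
\[
|\tilde v-v|_{\rho-2\delta}\le\tfrac43\norm{F_\theta(u+\tilde v)}_{\rho-\delta}.
\]
\end{itemize}
\end{theorem}

Existence and stability come from the same expansion. Let $u=(h,\al)$ be any
pair admissible on $\TT_r$, and let $e=F_\theta(u)$. Differentiating $e$ gives
$\partial_xf(u)=(h'(\cdot+\theta)+e')/h'$. Therefore, if the pairs $u+tv$,
$0\le t\le1$, are admissible on $\TT_r$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
F_\theta(u+v)=e+\cL_uv+\frac{e'w}{h'}+Q,\qquad\norm{Q}_r\le M_0|v|_r^2,
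\end{equation}
where
\[
\cL_uv=\frac{h'(\cdot+\theta)}{h'}\,w-w(\cdot+\theta)+\partial_\al f(u)\,a .
\]

\begin{lemma}\label{lem:linear}
Let $u$ be admissible on $\TT_r$, with $r>\delta/2$, and let
$\eta\in\Per(\TT_r)$. On each narrower strip there is exactly one correction
$v=(w,a)$ with $\cL_uv=\eta$. For $0<d<r$ and $0<t\le1$ it satisfies
\begin{gather}
|a|\le\frac{\sigma_2}{|\aver{b}|}\norm{\eta}_r,\qquad
\norm{w}_{r-d}\le\frac{K}{\gamma d^\tau}\norm{\eta}_r,\label{eq:lin1}\\
|v|_{r-t\delta/2}\le t^{-\tau-1}\norm{\eta}_r.\label{eq:lin2}
\end{gather}
\end{lemma}

\begin{proof}
With $w=h'\varphi$ the equation becomes
\[
\varphi(\cdot+\theta)-\varphi=ab-\eta/h'(\cdot+\theta).
\]
The right-hand side must have zero average. This determines $a$ and gives its
bound, and the right-hand side then has norm at most
$\sigma_2(1+c_\al\sigma_b\sigma_2)\norm{\eta}_r$. Let $\psi$ be the solution
given by Lemma~\ref{lem:russ}. The condition $\aver{w}=0$ forces
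$\varphi=\psi-\aver{h'\psi}$. Since $h'$ is a probability density on $\RR/\ZZ$,
we get $\norm{w}_{r-d}\le2\sigma_1\norm{\psi}_{r-d}$, which proves
\eqref{eq:lin1}. For \eqref{eq:lin2}, take $d=t\delta/4$ and apply Cauchy's
estimate with the same loss.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first check admissibility on a whole ball:
\begin{equation}\label{eq:ball}
0<r\le\rho,\quad|v|_r\le2\ep\quad\Longrightarrow\quad
u+v\text{ is admissible on }\TT_r.
\end{equation}
Indeed, $N\ep<1$ gives $\norm{w}_r<d_h$, $|a|<d_\al$ and
$\norm{w'}_r\le2P_1\ep<m$. So $\al+a\in A$ and $\fH_1$ holds. The function $b$
changes by at most
\[
\sigma_2\big(c_{x\al}\norm{w}_r+c_{\al\al}|a|\big)+c_\al\sigma_2^2\norm{w'}_r
\le2T\ep<m,
\]
so $\fH_2$ holds too. The ball is convex, and hence \eqref{eq:taylor} applies
between any two of its points. Put $\kappa=M\ep$, so that
$\kappa<4^{-\tau-1}\le1/16$.

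\medskip
\emph{Existence:} Let $\rho_s=\rho-\delta+2^{-s}\delta$ and $u_0=u$, and define
\[
e_s=F_\theta(u_s),\qquad\cL_{u_s}\Delta_s=-e_s,\qquad u_{s+1}=u_s+\Delta_s .
\]
We show by induction that $u_s$ is admissible on $\TT_{\rho_s}$ and that
$\norm{e_s}_{\rho_s}\le\kappa^s\ep$. Suppose that this holds up to the index
$s$. By \eqref{eq:lin2} with $t=2^{-j}$,
\[
|\Delta_j|_{\rho_{j+1}}\le(2^{\tau+1}\kappa)^j\ep\le4^{-j}\ep,\qquad j\le s.
\]
Thus $|u_{s+1}-u|_{\rho_{s+1}}\le\frac43\ep$, and $u_{s+1}$ is admissible by
\eqref{eq:ball}. Cauchy's estimate gives
$\norm{e_s'}_{\rho_{s+1}}\le2^{s+1}\kappa^s\ep/\delta$, so by \eqref{eq:taylor}
\[
\norm{e_{s+1}}_{\rho_{s+1}}
\le\big(\tfrac12\sigma_2P_1+M_0\big)(2^{\tau+1}\kappa)^{2s}\ep^2
=(4^{\tau+1}\kappa)^s\kappa^{s+1}\ep\le\kappa^{s+1}\ep .
\]
This closes the induction. The sum $v=\sum_s\Delta_s$ satisfies
$|v|_{\rho-\delta}\le\frac43\ep$, the pair $u+v$ is admissible by
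\eqref{eq:ball}, and $F_\theta(u+v)=\lim e_s=0$.

\medskip
\emph{Closeness:} We sum the estimates \eqref{eq:lin1}, with $d=2\delta$ for
$s=0$ and $d=\delta$ for $s\ge1$. This gives
\[
\norm{w}_{\rho-2\delta}\le
\Big(2^{-\tau}+\frac{\kappa}{1-\kappa}\Big)\frac{K\ep}{\gamma\delta^\tau},
\qquad
|a|\le\Big(\frac1{1+\sigma_bm}+\frac{\kappa}{1-\kappa}\Big)P_2\ep .
\]
Both brackets are smaller than $1$, because $1/\kappa>16+1/(\sigma_bm)$.

\medskip
\emph{Stability:} Let $V=\tilde v-v$. At the exact solution $u+v$, the expansion
\eqref{eq:taylor} reduces to $\cL_{u+v}V=F_\theta(u+\tilde v)-Q$. Applying
\eqref{eq:lin2} with $r=\rho-3\delta/2$ and $t=1$, we get
\[
|V|_{\rho-2\delta}\le\norm{F_\theta(u+\tilde v)}_{\rho-\delta}
+M|V|_{\rho-3\delta/2}^2 .
\]
By \eqref{eq:hadamard}, the last term is at most
\[
M|V|_{\rho-\delta}|V|_{\rho-2\delta}\le4\kappa|V|_{\rho-2\delta}
\le\tfrac14|V|_{\rho-2\delta}.
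\]
Moving it to the left-hand side gives $\fT_3$.
\end{proof}

\section{An a-posteriori theorem for the measure of rotations}\label{sec:measure}

We now let $\theta$ vary. The following statement is \cite[Theorem 4.1]{FHL},
with no hypothesis on third derivatives.

\begin{theorem}\label{thm:main}
Let $A\subset\RR$ be open, let $\al\in A\mapsto f_\al\in\cA(\TT_{\hat\rho})$ be
a $C^2$ family satisfying $\fG_1$, and let $\Theta\subset\cD(\gamma,\tau)$. Let
$u_\theta=(h_\theta,\al(\theta))\in\cA(\TT_\rho)\times A$, $\theta\in\Theta$, be
a family of pairs with the following properties.
\begin{itemize}
\item[$\fH_1$] For every $\theta$ we have $\aver{h_\theta-\id}=0$. The distances
\[
d_h=\hat\rho-\sup_{\theta\in\Theta}\sup_{\TT_\rho}|\mathrm{Im}\,h_\theta|,
\qquad d_\al=\dist(\al(\Theta),\partial A)
\]
are positive, and
\[
\norm{h'}_{\Theta,\rho}<\sigma_1,\qquad\norm{1/h'}_{\Theta,\rho}<\sigma_2,
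\qquad\norm{h''}_{\Theta,\rho}<\sigma_3 .
\]
\item[$\fH_2$] $\norm{1/\aver{b}}_\Theta<\sigma_b$, where
$b_\theta=\partial_\al f(u_\theta)/h_\theta'(\cdot+\theta)$.
\item[$\fH_3$] $\Lip_{\Theta,\rho}(h-\id)<\beta_0$,
$\Lip_{\Theta,\rho}(h')<\beta_1$ and $\Lip_\Theta(\al)<\beta_2$.
\end{itemize}
Let $0<\delta<\rho/2$ and $0<\rho_\infty<\rho-2\delta$. Put
$e_\theta=F_\theta(u_\theta)$ and
\[
\cE=\max\big\{\norm{e}_{\Theta,\rho},\
\gamma\delta^{\tau+1}\Lip_{\Theta,\rho}(e)\big\}.
\]
With the constants given in \eqref{eq:C} below, assume that
\begin{equation}\label{eq:small}
\frac{\fC_1^{\Lip}\,\cE}{\gamma^2\rho^{2\tau+2}}<1 .
\end{equation}
Then the following hold.
\begin{itemize}
\item[$\fT_1$] Existence: there is a family
$(h_{\theta,\infty},\al_\infty(\theta))\in\cA(\TT_{\rho_\infty})\times A$ that
satisfies $\fH_1$, $\fH_2$, $\fH_3$ on $\TT_{\rho_\infty}$, with the same
constants $\sigma_i$, $\sigma_b$, $\beta_i$, and such that
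\[
f_{\al_\infty(\theta)}(h_{\theta,\infty}(x))=h_{\theta,\infty}(x+\theta),
\qquad\theta\in\Theta .
\]
\item[$\fT_2$] Closeness:
\[
\norm{h_\infty-h}_{\Theta,\rho_\infty}\le
\frac{\fC_2\norm{e}_{\Theta,\rho}}{\gamma\rho^\tau},\qquad
\norm{\al_\infty-\al}_\Theta\le\fC_3\norm{e}_{\Theta,\rho}.
\]
\item[$\fT_4$] Measure:
\[
\Leb(\al_\infty(\Theta))\ge
\Big[\lip_\Theta(\al)-\frac{\fC_2^{\Lip}\,\cE}{\gamma\rho^{\tau+1}}\Big]
\Leb(\Theta).
\]
\end{itemize}
If $\cE>0$, the inequalities in $\fT_2$ are strict. If moreover
$0<\Leb(\Theta)<\infty$, so is the one in $\fT_4$.
\end{theorem}

To define the constants, let $m>0$ be the smallest of the margins
\begin{gather*}
\sigma_1-\norm{h'}_{\Theta,\rho},\quad
\norm{1/h'}_{\Theta,\rho}^{-1}-\sigma_2^{-1},\quad
\sigma_3-\norm{h''}_{\Theta,\rho},\quad
\norm{1/\aver{b}}_\Theta^{-1}-\sigma_b^{-1},\\
\beta_0-\Lip_{\Theta,\rho}(h-\id),\quad
\beta_1-\Lip_{\Theta,\rho}(h'),\quad\beta_2-\Lip_\Theta(\al).
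\end{gather*}
With $K$, $P_i$ and $N$ as in \eqref{eq:P}--\eqref{eq:N}, set
\begin{gather*}
S=P_1+(c_{xx}\beta_0+c_{x\al}\beta_2)P_0+(c_{x\al}\beta_0+c_{\al\al}\beta_2)P_2,\\
L=2\Big(S+\frac1{\gamma\delta^{\tau+1}}+\frac{\beta_2}{d_\al}\Big),
\end{gather*}
and
\begin{equation}\label{eq:C}
\begin{gathered}
\fC_1^{\Lip}=\gamma^2\rho^{2\tau+2}
\max\Big\{N,\ \frac{2P_1}{\delta m},\ \frac{(P_0+P_1+P_2)L}{m}\Big\},\\
\fC_2^{\Lip}=\gamma\rho^{\tau+1}P_2L,\qquad
\fC_2=(\rho/\delta)^\tau K,\qquad\fC_3=\sigma_b\sigma_2 .
\end{gathered}
\end{equation}

\begin{remark}\label{rem:scaling}
No power of $\gamma$ or $\rho$ is hidden in \eqref{eq:C}. Once the definitions
are substituted, $(\delta/\rho)^{2\tau+2}\fC_1^{\Lip}$ and
$(\delta/\rho)^{\tau+1}\fC_2^{\Lip}$ contain only non-negative powers of
$\gamma$ and $\delta$. So the constants stay bounded when $\gamma$ or $\rho$
tends to zero, with $\rho/\delta$ and the other data fixed.
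\end{remark}

\begin{remark}
The constants of \cite{FHL} also depend on the margins and on $1/d_h$ and
$1/d_\al$, so the positivity of these distances is not an additional assumption.
The statement there prescribes $\fC_2$ and $\fC_3$: they are
$\frac12(1+\sigma_1)(\rho/\delta)^\tau K$ and $\sigma_b\sigma_2$, each
multiplied by a sum that is at least $1$. Since $\sigma_1>1$, ours are no
larger. For $\fC_1^{\Lip}$ and $\fC_2^{\Lip}$ that statement asserts existence.
Our values differ from those produced by its proof and can be larger;
Section~\ref{sec:example} shows their size in practice.
\end{remark}

If $\cE=0$ we keep the given family, and $\fT_4$ follows as at the end of the
proof below. So let $\ep=\norm{e}_{\Theta,\rho}>0$. By \eqref{eq:small} we have
$N\ep<1$, and Theorem~\ref{thm:one} applies to every $u_\theta$ with the same
constants. Let $v_\theta=(w_\theta,a_\theta)$ be the corrections that it
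provides. The next lemma is the only estimate that we need on their dependence
on $\theta$.

\begin{lemma}\label{lem:two}
For all $\theta,\omega\in\Theta$ we have
$|v_\theta-v_\omega|_{\rho-2\delta}\le\frac89L\cE\,|\theta-\omega|$.
\end{lemma}

\begin{proof}
By the definition of the error, on $\TT_{\rho-\delta}$,
\begin{align*}
F_\omega(u_\omega+v_\theta)
&=e_\omega+f(u_\omega+v_\theta)-f(u_\omega)-w_\theta(\cdot+\omega),\\
0=F_\theta(u_\theta+v_\theta)
&=e_\theta+f(u_\theta+v_\theta)-f(u_\theta)-w_\theta(\cdot+\theta).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{eq:key}
F_\omega(u_\omega+v_\theta)=(e_\omega-e_\theta)
-\big(w_\theta(\cdot+\omega)-w_\theta(\cdot+\theta)\big)+D,
\end{equation}
where $D=f(u_\omega+v_\theta)-f(u_\omega)-f(u_\theta+v_\theta)+f(u_\theta)$.

Suppose that $\al(\theta)$ and $\al(\omega)$ lie in the same component $I$ of
$A$. At each $x$, the four arguments of $f$ in $D$ then lie in the convex set
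$\{|\mathrm{Im}\,z|<\hat\rho\}\times I$, because
$\norm{w_\theta}_{\rho-\delta}<d_h$ and $|a_\theta|<d_\al$. Hence
\[
D=\int_0^1\!\!\int_0^1
\mathrm{d}^2f\big(u_\theta+s(u_\omega-u_\theta)+tv_\theta\big)
[u_\omega-u_\theta,\,v_\theta]\,\mathrm{d}s\,\mathrm{d}t,
\]
and $\fG_1$ and $\fH_3$ give
$\norm{D}_{\rho-\delta}\le(S-P_1)|v_\theta|_{\rho-\delta}|\theta-\omega|$. The
middle term in \eqref{eq:key} is at most
$P_1|v_\theta|_{\rho-\delta}|\theta-\omega|$, by the mean value inequality.
Since $|v_\theta|_{\rho-\delta}\le\frac43\ep$,
\[
\norm{F_\omega(u_\omega+v_\theta)}_{\rho-\delta}
\le\big(\Lip_{\Theta,\rho}(e)+\tfrac43S\ep\big)|\theta-\omega|
\le\tfrac23L\cE\,|\theta-\omega|.
\]
The lemma now follows from the stability estimate $\fT_3$ of
Theorem~\ref{thm:one}, applied at $\omega$ with $\tilde v=v_\theta$.

If the two parameters lie in different components of $A$, then
$2d_\al\le|\al(\theta)-\al(\omega)|\le\beta_2|\theta-\omega|$, and so
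$|v_\theta-v_\omega|_{\rho-2\delta}\le\frac83\ep\le\frac23L\cE|\theta-\omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $(h_{\theta,\infty},\al_\infty(\theta))=u_\theta+v_\theta$.

\medskip
\emph{Existence and closeness:} The bounds in the proof of Theorem~\ref{thm:one}
do not depend on $\theta$, so its strict inequalities survive taking the
supremum over $\Theta$. This gives the conjugacy equation, the strict form of
$\fT_2$, hypothesis $\fH_2$, and all of $\fH_1$ except the bound on the second
derivative. That bound follows from Cauchy's estimate and \eqref{eq:small}:
\[
\norm{w_\theta''}_{\rho-2\delta}\le2P_1\ep/\delta<m .
\]
By Lemma~\ref{lem:two}, the Lipschitz constants of $w$, $w'$ and $a$ on
$\TT_{\rho-2\delta}$ are at most $\frac89P_iL\cE$, with $i=0,1,2$ respectively.
Each of these numbers is smaller than $m$ by \eqref{eq:small}, which proves
$\fH_3$.

\medskip
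\emph{Measure:} Since $\al_\infty=\al+a$, we have
\[
\lip_\Theta(\al_\infty)\ge c:=\lip_\Theta(\al)-\tfrac89P_2L\cE
=\lip_\Theta(\al)-\frac89\,\frac{\fC_2^{\Lip}\,\cE}{\gamma\rho^{\tau+1}}.
\]
If $c>0$, then $\al_\infty$ is injective, and its inverse is a $(1/c)$-Lipschitz
map of $\al_\infty(\Theta)$ onto $\Theta$. Therefore
$\Leb(\al_\infty(\Theta))\ge c\,\Leb(\Theta)$, an inequality that is trivial if
$c\le0$. This proves $\fT_4$, and the factor $\frac89$ gives its strict form.
\end{proof}

\section{The constants in an example}\label{sec:example}

Nothing above depends on this section, whose purpose is to check that the
constants \eqref{eq:C} are usable. We take the computer-assisted enclosures
reported in \cite[Section 6]{FHL} for the family \eqref{eq:arnold} with
$\mu=1/4$. There $\Theta$ is the part of $\cD(2^{-10},1.2)$ within distance
$2^{-14}$ of $(\sqrt5-1)/2$, and the strips are given by $\rho=0.0106077\ldots$,
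$\delta=\rho/4$ and $\hat\rho=0.0335206\ldots$. The enclosures imply
\begin{gather*}
\norm{h'}_{\Theta,\rho}<1.168,\qquad\norm{1/h'}_{\Theta,\rho}<1.167,\qquad
\norm{h''}_{\Theta,\rho}<1.143,\\
\lip_\Theta(\al)>0.9907724,\qquad\cE<5.6\cdot10^{-24},
\end{gather*}
and they show that the three Lipschitz constants in $\fH_3$ are smaller than
$1$.

We may take $A=\RR$, $c_\al=1$, $c_{xx}=1.61$ and $c_{x\al}=c_{\al\al}=0$.
Moreover, $\aver{b_\theta}=\aver{1/h_\theta'}\ge1$ by the Cauchy--Schwarz
inequality. Choose all of $\sigma_i$, $\sigma_b$, $\beta_i$ equal to $1.2$. Then
$m>0.02$, $d_h\ge\hat\rho-\sigma_1\rho>0.02$ and $c_R<0.071$, so that
\[
K<0.5,\quad P_0<3.4\cdot10^6,\quad P_1<5.1\cdot10^9,\quad N<10^{15},\quad
L<1.2\cdot10^{10}.
\]
Consequently
\[
\frac{\fC_1^{\Lip}\,\cE}{\gamma^2\rho^{2\tau+2}}<0.02,\qquad
\frac{\fC_2^{\Lip}\,\cE}{\gamma\rho^{\tau+1}}<10^{-13}.
\]
Thus Theorem~\ref{thm:main} validates the same approximate family, and it gives
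$\Leb(\al_\infty(\Theta))\ge0.990772\,\Leb(\Theta)$. The bound reported in
\cite{FHL} for the second quantity is about $6.5\cdot10^{-14}$. We have not
repeated the other computations of that paper.

\section{Final remarks}

\emph{The perturbative case.} Let $f_\al=\id+\al+\mu g$, with $g$ real-analytic
and periodic. Take $h_\theta=\id$, $\al(\theta)=\theta$ and
$\Theta=[0,1]\cap\cD(\gamma,\tau)$ with $\tau>1$. Then
$\cE=|\mu|\,\norm{g}_\rho$ and $\Leb(\Theta)=1-O(\gamma)$. By
Remark~\ref{rem:scaling}, condition \eqref{eq:small} holds for small $\mu$ when
$\gamma$ is a sufficiently large multiple of $\sqrt{|\mu|}$, and $\fT_4$ yields
the classical bound $1-O(\sqrt{|\mu|})$.

\medskip
\emph{Independence of the scheme.} By $\fT_3$, the exact solution is unique
among the corrections with $|v|_{\rho-\delta}\le2\ep$. Moreover, the proofs of
$\fT_3$ and of Lemma~\ref{lem:two} use only the conclusion $\fT_1$ of
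Theorem~\ref{thm:one}, and never the iterates. Any other construction of the
individual conjugacies with the same bound would therefore give the same
Lipschitz and measure estimates.

\end{document}
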